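# Pontryagin duality for differential characters, one curvature at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of smooth Pontryagin duality between Cheeger–Simons differential characters and their compactly supported version. Fix a closed form $\omega$. The differential characters with curvature $\omega$ are the primitives of $\omega$ in a cochain complex. After subtraction of an explicit term, the corresponding elements of the smooth dual are the primitives of $\omega$ in the Poincaré dual complex. This proves both duality isomorphisms by one argument. The exact sequences and integrality lemmas used in the standard proof become consequences.

## 1. The theorem, earlier proofs, and what is new

Let $M$ be a connected oriented smooth $m$-manifold without boundary. Put $\mathbb T=\mathbb R/\mathbb Z$ and $G^*=\operatorname{Hom}(G,\mathbb T)$, and let $p+q=m+1$. We usually omit $M$ from the notation.

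Let $\hat H^p$ be the group of differential characters with curvature of degree $p$ [CS], and let $\hat H^q_c$ be the compactly supported group of [BBSS]. Multiplication followed by evaluation on the fundamental class gives a pairing
$$\langle\ ,\ \rangle:\hat H^p\times\hat H^q_c\to\mathbb T .$$
A $(q-1)$-form $\alpha$ defines a differential character $\iota\alpha$ of degree $q$. These definitions are recalled in Section 2.

A homomorphism $\varphi:\hat H^q_c\to\mathbb T$ is *smooth* if there is a form $\omega\in\Omega^p$, its *density*, such that
$$\varphi(\iota\alpha)=(-1)^p\int_M\omega\wedge\alpha \pmod{\mathbb Z}\tag{1}$$
for all $\alpha\in\Omega^{q-1}_c$. Smooth homomorphisms $\hat H^q\to\mathbb T$ are defined by the same formula, with $\omega\in\Omega^p_c$ and $\alpha\in\Omega^{q-1}$. We write $(\ )^*_\infty$ for the group of smooth homomorphisms.

**Theorem 1.**

**(A)** The map $y\mapsto\langle y,\cdot\rangle$ is an isomorphism $\hat H^p\to(\hat H^q_c)^*_\infty$.

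**(B)** Suppose that the integral homology groups of $M$ are finitely generated, as they are when $M$ is of finite type. Then $x\mapsto\langle\cdot,x\rangle$ is an isomorphism $\hat H^q_c\to(\hat H^p)^*_\infty$.

The main theorem of Becker, Benini, Schenkel and Szabo [BBSS, Theorem 5.4] also says that these maps are natural and fit into isomorphisms of short exact sequences. Section 4 proves those statements, together with their excision theorem [BBSS, Theorem 3.8].

### Earlier proofs

The duality is due to Harvey, Lawson and Zweck [HLZ, Theorems 6.2 and 8.7], who work with de Rham–Federer currents. For closed manifolds they give two proofs. One uses dual exact sequences, and the other treats torsion classes directly with rectifiable currents.

The simplest earlier argument I know pairs the curvature sequence with the characteristic class sequence and applies the five lemma. It is sketched for closed manifolds in [FMS, §2.5]; see also [MS, §40.4]. It is carried out in full, without currents, in [BBSS]. Besides de Rham's theorem and Poincaré duality, that proof needs:

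1. the $3\times3$ diagrams of exact sequences for absolute, relative and compactly supported characters, obtained through a relative de Rham theorem for submanifolds with boundary [BBSS, Theorems 3.2, 3.5, 4.2];
2. two lemmas identifying the annihilators of forms with integral periods, one of which uses unimodularity of the cup pairing modulo torsion [BBSS, Lemmas A.1, A.2];
3. exactness of the two smooth dual sequences, one of them taken from [BSS];
4. Pontryagin reflexivity, and different diagrams for (A) and (B).

A related Poincaré duality with values in differential homology is proved in [FC], again by comparing short exact sequences.

### What is new

The new contribution is the proof in Section 3, which uses none of items 1–4. It does not separate free classes from torsion classes, and it has no step showing that a form has integral periods. Parts (A) and (B) are proved together.

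The main step is the one-line identity (10). It converts the smoothness condition (1) into the defining condition of a differential character, with integral cocycles in place of cycles. It also gives an explicit inverse, (11).

The ingredients are classical. The lifts in Section 2 come from [CS] and are the differential cocycles of [HS]. Lemma 3 is elementary homological algebra; Harvey and Lawson [HL] use a similar principle to compare models of differential characters. A splitting into a cycle term and a curvature term, as in (9), also underlies the cap product of [FC].

## 2. Definitions and classical input

### Cochains

Chains are smooth singular chains. They compute ordinary singular homology [L, Theorem 18.7]. Write $C^j(G)$ for cochains with coefficients in $G$, and put
$$C^j_c(G)=\bigcup_{K\text{ compact}}C^j(M,M\setminus K;G).$$
A subscript $s$ or $t$ stands for either no subscript or $c$.

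Forms are regarded as real cochains by integration, and a bar denotes reduction modulo $\mathbb Z$. Every cochain in $C^j_s(\mathbb T)$ lifts to $C^j_s(\mathbb R)$: lift its value on each simplex, lifting $0$ to $0$. Since $\mathbb T$ is divisible, the functor $G\mapsto G^*$ is exact.

Fix a locally finite fundamental cycle $\mu$ as follows. Take a compact exhaustion $K_1\subset K_2\subset\cdots$ and chains $z_i$ representing the orientation classes in $H_m(M,M\setminus K_i)$ [H, Lemma 3.27]. Inductively change $z_{i+1}$ by a boundary so that $z_{i+1}-z_i$ lies in $M\setminus K_i$. Put $\mu=z_1+\sum_i(z_{i+1}-z_i)$. Evaluation on $\mu$ is defined on $C^m_c(G)$, vanishes on $\delta C_c^{m-1}(G)$, and equals $\int_M$ on forms.

### Differential characters

For an open set $S\subset M$, the group $\hat H^p(M,S)$ consists of the pairs $(\omega,h)$ with
$$\omega\in\Omega^p,\qquad \omega|_S=0,\qquad h\in Z_{p-1}(M,S)^*,\qquad h\circ\partial=\bar\omega .\tag{2}$$
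A form of positive degree with integer integrals over all simplices is zero, as one sees by shrinking simplices. Hence the *curvature* $\omega$ is closed, and for $p\ge1$ it is determined by $h$. For $p=0$ we get the usual group $H^0(M,S;\mathbb Z)$. Set
$$\hat H^p=\hat H^p(M,\emptyset),\qquad \hat H^p_c=\varinjlim_K\hat H^p(M,M\setminus K),\qquad \iota\alpha=(d\alpha,\bar\alpha).$$

Extend $h$ to a cochain and lift it to a real cochain $a$. We call $(\omega,a)$ a *lift* of the character. The cocycle $\omega-\delta a$ is integral, and its class is the *characteristic class*.

### The pairing

The definition of the Cheeger–Simons product includes a natural bilinear cochain homotopy $B:\Omega^i\times\Omega^j\to C^{i+j-1}(\mathbb R)$ between the wedge and cup products:
$$\omega\wedge\theta-\omega\smile\theta=\delta B(\omega,\theta)+B(d\omega,\theta)+(-1)^iB(\omega,d\theta).\tag{3}$$
If $y\in\hat H^p$ and $x\in\hat H^q_c$ have lifts $(\omega,a)$ and $(\theta,b)$, then, modulo $\mathbb Z$,
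$$\begin{aligned}
\langle y,x\rangle&=\big(a\smile(\theta-\delta b)+(-1)^p\,\omega\smile b+B(\omega,\theta)\big)(\mu)\\
&=\big(a\smile\theta+(-1)^p(\omega-\delta a)\smile b+B(\omega,\theta)\big)(\mu).
\end{aligned}\tag{4}$$
All terms have compact support, by naturality of $\smile$ and $B$. The two cochains differ by $\pm\delta(a\smile b)$. Independence of the lifts will come out of Section 3.

### De Rham's theorem and Poincaré duality

We use these two theorems in the following form.

**Lemma 2.**

(a) Integration $\Omega^\bullet_s\to C^\bullet_s(\mathbb R)$ is a quasi-isomorphism.

(b) For every $j\in\mathbb Z$, cup product and evaluation on $\mu$ give an isomorphism $H^j(\mathbb T)\to H_c^{m-j}(\mathbb Z)^*$. If the homology of $M$ is finitely generated, they also give an isomorphism $H_c^j(\mathbb T)\to H^{m-j}(\mathbb Z)^*$.

*Proof.* (a) Without supports this is de Rham's theorem [L, Theorem 18.14]. Cutoff functions give $\Omega^\bullet/\Omega^\bullet_c=\varinjlim_K\Omega^\bullet(M\setminus K)$, and extension by zero gives the same formula for cochains. De Rham's theorem for the open sets $M\setminus K$ shows that integration is a quasi-isomorphism on these quotients. It is therefore one on the compactly supported subcomplexes.

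(b) Poincaré duality [H, Theorem 3.35] says that cap product with $\mu$ is an isomorphism $H^j_c(G)\to H_{m-j}(M;G)$ for $G=\mathbb Z,\mathbb R$. The coefficient exact sequences give the same for $G=\mathbb T$. Up to sign, our two maps are
$$H^j(\mathbb T)=H_j(M;\mathbb Z)^*\cong H_c^{m-j}(\mathbb Z)^*,\qquad H^j_c(\mathbb T)\cong H_{m-j}(M;\mathbb T)\to H^{m-j}(\mathbb Z)^*,$$
where the last arrow is evaluation. If the homology is finitely generated, the chain complex of $M$ is homotopy equivalent to a complex $F$ of finitely generated free groups. Evaluation is then an isomorphism, because $F\otimes\mathbb T=\operatorname{Hom}(F,\mathbb Z)^*$. ∎

## 3. Proof of Theorem 1

### Step 1. Differential characters are primitives

For a cocycle $w$ of degree $p$ in a cochain complex $A$, let
$$P(w)=\{a\in A^{p-1}:\delta a=w\}\big/\delta A^{p-2}$$
be its set of primitives modulo coboundaries. This set may be empty.

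**Lemma 3.** A quasi-isomorphism $g:A\to A'$ induces a bijection $P(w)\to P(gw)$.

*Proof.* The cocycle $w$ is exact if and only if $gw$ is. If neither is exact, both sets are empty. If $w=\delta a$, then $P(w)=a+H^{p-1}(A)$ and $P(gw)=ga+H^{p-1}(A')$. ∎

Suppose $A=L^*$ for a chain complex $L$. Dualizing $0\to Z_{p-1}(L)\to L_{p-1}\to L_{p-2}$ gives $A^{p-1}/\delta A^{p-2}=Z_{p-1}(L)^*$. Hence
$$P(w)=\{h\in Z_{p-1}(L)^*:h\circ\partial=w\}.\tag{5}$$
Compare this with (2), passing to the direct limit in the case of compact supports. We obtain
$$\hat H^p_s=\bigsqcup_{\omega\in\Omega^p_s\text{ closed}}P(\bar\omega),\qquad\text{with primitives taken in }C^\bullet_s(\mathbb T).\tag{6}$$

The smooth duals are also partitioned by closed forms, because *the density of a smooth homomorphism is unique and closed*. It is unique because a real linear functional with values in $\mathbb Z$ vanishes. For the same reason, $\iota(d\eta)=0$ gives $\int_M\omega\wedge d\eta=0$ for every compactly supported $\eta$, so $d\omega=0$.

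### Step 2. Common notation for (A) and (B)

In the following table the first argument has support $s$ and degree $i$. The second has support $t$ and degree $j$.

| Case | $s$ | $t$ | $[a,b]$ | $\beta(\omega,\theta)$ |
|---|---|---|---|---|
| (A) | arbitrary | compact | $(a\smile b)(\mu)$ | $B(\omega,\theta)(\mu)$ |
| (B) | compact | arbitrary | $(-1)^{ij}(b\smile a)(\mu)$ | $(-1)^{ij}B(\theta,\omega)(\mu)$ |

The bracket pairs real cochains with real ones, and $\mathbb T$-valued cochains with integral ones. In both cases, evaluating the Leibniz rule and (3) on $\mu$ gives
$$[\delta a,b]=(-1)^{i+1}[a,\delta b]\qquad(\deg a=i),\tag{7}$$
$$[\omega,\alpha]+(-1)^p\beta(\omega,d\alpha)=\int_M\omega\wedge\alpha\qquad(\omega\in\Omega_s^p\text{ closed},\ \alpha\in\Omega_t^{q-1}).\tag{8}$$

Regard integral cochains as a chain complex by setting $L_j=C_t^{m-j}(\mathbb Z)$, with $\partial=(-1)^j\delta$ on $L_j$. Then $Z_{p-1}(L)$ is the group $Z^q_t(\mathbb Z)$ of integral cocycles. The map
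$$D:C^\bullet_s(\mathbb T)\to L^*,\qquad Dh=[h,\cdot],$$
is a cochain map by (7), and a quasi-isomorphism by Lemma 2(b). This is the only use of the finiteness hypothesis in (B).

### Step 3. One group with two quotients

Let $X$ be the group of all lifts of elements of $\hat H^q_t$:
$$X=\{(\theta,b)\in\Omega^q_t\times C_t^{q-1}(\mathbb R): d\theta=0,\ \ \theta-\delta b\text{ is integral}\}.$$
Put $n(\theta,b)=\theta-\delta b$. For $\alpha\in\Omega_t^{q-1}$, $e\in C_t^{q-1}(\mathbb Z)$ and $f\in C_t^{q-2}(\mathbb R)$, define
$$\rho(\alpha,e,f)=(d\alpha,\ \alpha-e+\delta f)\in X.$$
This element is a lift of $\iota\alpha$, and $n$ sends it to $\delta e$.

**Lemma 4.**

(a) The map $X\to\hat H^q_t$ is onto, and its kernel consists of the elements $\rho(0,e,f)$.

(b) The map $n:X\to Z^q_t(\mathbb Z)$ is onto, and its kernel consists of the elements $\rho(\alpha,0,f)$.

*Proof.* (a) Every character has a lift. By (6), $(\theta,b)$ lifts zero exactly when $\theta=0$ and $\bar b$ is a coboundary. The latter condition means $b=-e+\delta f$.

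(b) By Lemma 2(a), every integral cocycle has the form $\theta-\delta b$ with $\theta$ closed. If $\theta=\delta b$, Lemma 3 applied to the integration map gives $b=\alpha+\delta f$ with $d\alpha=\theta$. ∎

### Step 4. Subtract the curvature term

For a closed form $\omega\in\Omega^p_s$, define a homomorphism $T_\omega:X\to\mathbb T$ by
$$T_\omega(\theta,b)=(-1)^p[\omega,b]+\beta(\omega,\theta)\pmod{\mathbb Z}.$$
For $y=(\omega,h)\in\hat H^p_s$, put
$$\Phi(y)=(Dh)\circ n+T_\omega\ \in X^*.\tag{9}$$
By (7), this does not depend on the cochain representing $h$. It is additive in $y$.

In case (A), the first line of (4) says that $\Phi(y)(x)=\langle y,x\rangle$. In case (B), the second line says that $\Phi(y)(x)=(-1)^{pq}\langle x,y\rangle$. So it suffices to show that $\Phi$ is a bijection from $\hat H^p_s$ onto $(\hat H^q_t)^*_\infty\subset X^*$. In case (B) this is the assertion of the theorem with the letters $p$ and $q$ exchanged.

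Fix $\omega$. By (7) we have $[\omega,\delta f]=0$, so (8) gives
$$T_\omega\big(\rho(\alpha,e,f)\big)=(-1)^p\int_M\omega\wedge\alpha\ -\ (-1)^p[\omega,e].\tag{10}$$
Therefore $\lambda\mapsto\lambda+T_\omega$ is a bijection from the first of the following sets to the second:
$$\Lambda_\omega=\big\{\lambda\in X^*:\ \lambda(\rho(\alpha,e,f))=(-1)^p[\omega,e]\ \text{ for all }\alpha,e,f\big\},$$
$$\Sigma_\omega=\Big\{\varphi\in X^*:\ \varphi(\rho(\alpha,e,f))=(-1)^p\int_M\omega\wedge\alpha\ \text{ for all }\alpha,e,f\Big\}.$$

Setting $\alpha=0$ and using Lemma 4(a), we see that every $\varphi\in\Sigma_\omega$ descends to $\hat H^q_t$. Its defining condition then becomes (1). Thus $\Sigma_\omega$ is the set of smooth homomorphisms with density $\omega$.

Setting $e=0$ and using Lemma 4(b), we see that every $\lambda\in\Lambda_\omega$ descends along $n$ to $Z_{p-1}(L)$. Its defining condition then becomes $\lambda\circ\partial=D\bar\omega$. Thus $\Lambda_\omega=P(D\bar\omega)$ by (5).

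By (9), the restriction of $\Phi$ to the characters of curvature $\omega$ is the composite
$$P(\bar\omega)\xrightarrow{\ \ D\ \ }P(D\bar\omega)=\Lambda_\omega\xrightarrow{\ +\,T_\omega\ }\Sigma_\omega .$$
The first arrow is bijective by Lemma 3, and the second by (10). By Step 1, taking the disjoint union over all closed $\omega$ proves Theorem 1. ∎

### The inverse

In case (A), normalize the cap product so that $h(v\frown\mu)=(h\smile v)(\mu)$. By Poincaré duality and Lemma 4(b), every $(p-1)$-cycle has the form $n(x)\frown\mu+\partial\gamma$ with $x\in X$. By (9), the character $(\omega,h)$ corresponding to a smooth $\varphi$ with density $\omega$ is given by
$$h\big(n(x)\frown\mu+\partial\gamma\big)=\varphi(x)-T_\omega(x)+\int_\gamma\omega\pmod{\mathbb Z}.\tag{11}$$

## 4. Excision, exact sequences and naturality

**Proposition 5 (excision).** Let $N$ be any manifold, and let $F\subset O\subset N$ with $F$ closed in $N$ and $O$ open. Then restriction $\hat H^p(N,N\setminus F)\to\hat H^p(O,O\setminus F)$ is an isomorphism.

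*Proof.* Extension by zero identifies the closed forms on $O$ that vanish off $F$ with those on $N$. Ordinary excision says that $C^\bullet(N,N\setminus F;\mathbb T)\to C^\bullet(O,O\setminus F;\mathbb T)$ is a quasi-isomorphism. Apply (5) and Lemma 3 to each closed form. ∎

For an open embedding $g:M\to M'$, the push-forward $g_*$ on $\hat H^q_c$ is defined by inverting these isomorphisms for compact $F\subset M$.

We now set up the two diagrams of [BBSS, Theorem 5.4]. Let $\Omega^j_{\mathbb Z}$ be the group of forms with integral periods. Let $\Omega^j_{c,\mathbb Z}$ consist of the forms that, for some compact $K$, vanish off $K$ and have integral periods on $Z_j(M,M\setminus K)$. Put $Q=\Omega^{q-1}_c/\Omega^{q-1}_{c,\mathbb Z}$, and consider the $\mathbb T$-valued pairings
$$\langle\omega,\alpha\rangle_\Omega=(-1)^p\int_M\omega\wedge\alpha,\qquad \langle u,v\rangle_H=(u\smile v)(\mu)$$
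on $\Omega^p\times\Omega_c^{q-1}$ and $H^{p-1}(\mathbb T)\times H^q_c(\mathbb Z)$. The smooth duals $Q^*_\infty$ and $(\Omega^p_{\mathbb Z})^*_\infty$ consist of those homomorphisms on $Q$ and $\Omega^p_{\mathbb Z}$ that are given by $\langle\omega,\cdot\rangle_\Omega$ and $\langle\cdot,\alpha\rangle_\Omega$, respectively. Let $\kappa$ be the inclusion of $P(0)=H^{p-1}(\mathbb T)$ in $\hat H^p$.

Finally, let $H^{p-1}(\mathbb T)^\vee$ be the group of *continuous* characters of the compact group $H^{p-1}(\mathbb T)$. This is how that term must be read in [BBSS], whose proof invokes Pontryagin reflexivity. With arbitrary homomorphisms, the last vertical arrow of (II) below would be the non-surjective map $\mathbb Z\to\operatorname{Hom}(\mathbb T,\mathbb T)$ when $M=S^1$ and $p=1$.

**Theorem 6.** Diagram (I) commutes and has exact rows. Its vertical arrows, given by the three pairings, are isomorphisms, natural for orientation-preserving open embeddings. If the homology of $M$ is finitely generated, the same holds for (II).

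$$\begin{array}{ccccccccc}
0&\to&H^{p-1}(\mathbb T)&\xrightarrow{\ \kappa\ }&\hat H^p&\xrightarrow{\rm curv}&\Omega^p_{\mathbb Z}&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^q_c(\mathbb Z)^*&\xrightarrow{{\rm char}^*}&(\hat H^q_c)^*_\infty&\xrightarrow{\ \iota^*\ }&Q^*_\infty&\to&0
\end{array}\tag{I}$$

$$\begin{array}{ccccccccc}
0&\to&Q&\xrightarrow{\ \iota\ }&\hat H^q_c&\xrightarrow{\rm char}&H^q_c(\mathbb Z)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(\Omega^p_{\mathbb Z})^*_\infty&\xrightarrow{{\rm curv}^*}&(\hat H^p)^*_\infty&\xrightarrow{\ \kappa^*\ }&H^{p-1}(\mathbb T)^\vee&\to&0
\end{array}\tag{II}$$

*Proof.* **Top rows.** By the dualization preceding (5), a $\mathbb T$-valued cochain vanishes on cycles exactly when it is a coboundary. So $\Omega^j_{s,\mathbb Z}$ consists of the forms in $\Omega^j_s$ whose reduction is exact in $C^\bullet_s(\mathbb T)$. With (6), this gives the top row of (I) and shows that $\ker\iota=\Omega^{q-1}_{c,\mathbb Z}$. The two parts of Lemma 4 give
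$$\hat H^q_c/\operatorname{im}\iota=X/\operatorname{im}\rho=H^q_c(\mathbb Z),$$
which completes the top row of (II).

**Commutativity.** Formulas (9) and (10) give
$$\langle\kappa u,x\rangle=\langle u,\operatorname{char}x\rangle_H,\qquad \langle y,\iota\alpha\rangle=\langle\operatorname{curv}y,\alpha\rangle_\Omega .\tag{12}$$
Hence $\langle\ ,\ \rangle_\Omega$ descends to $\Omega^p_{\mathbb Z}\times Q$, and all four squares commute.

**Vertical arrows.** The middle arrows are isomorphisms by Theorem 1.

In (I), the left arrow is an isomorphism by Lemma 2(b). The right arrow is injective because densities are unique. To see that it is onto, extend an element of $Q^*_\infty$ along $\iota$ to $\hat H^q_c$, using divisibility of $\mathbb T$. The extension is smooth, so it equals $\langle y,\cdot\rangle$ for some $y$. Then $\operatorname{curv}y$ is a preimage.

In (II), the left arrow is onto by definition. It is injective because $\iota$ and the middle arrow are. By Poincaré duality, the right arrow is the evaluation map $G\to(G^*)^\vee$ for the finitely generated group $G=H_{p-1}(M;\mathbb Z)$. This is an isomorphism, as one checks on cyclic groups. Theorem 1(B) and (12) show that $\kappa^*$ does take values in continuous characters.

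The bottom rows are now isomorphic to the top rows, so they are exact.

**Naturality.** Let $g:M\subset M'$ be an orientation-preserving open embedding, and let $y\in\hat H^p(M')$ and $x\in\hat H^q_c(M)$. Choose a lift $(\omega,a)$ of $y$ and a lift $(\theta,b)$ of $g_*x$ that vanishes on $M'\setminus K$, with $K\subset M$ compact, and restricts to a lift of $x$. By (3), the first cochain in (4) has coboundary
$$\omega\wedge\theta-(\omega-\delta a)\smile(\theta-\delta b).$$
This vanishes modulo $\mathbb Z$, since $\omega\wedge\theta$ has degree $m+1$. We may therefore evaluate that cochain on any representative of the orientation class of $(M',M'\setminus K)$. Choosing one that lies in $M$ gives
$$\langle y,g_*x\rangle=\langle g^*y,x\rangle .$$
The maps $\kappa$, $\iota$, curv and char commute with restriction, and hence with push-forward. Since curv and char are onto, (12) gives naturality of the outer arrows. ∎

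The two annihilator lemmas [BBSS, Lemmas A.1, A.2] are now consequences. They say that the left arrow of (II) is well defined and injective, and that the right arrow of (I) is well defined and surjective.
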